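\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\ind}{ind}
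\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Period and index for strongly self-absorbing $C^*$-algebras]{The sharp period-index bound for fields of strongly self-absorbing $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a strongly self-absorbing $C^*$-algebra. For the known examples of $D$, Dadarlat and Pennig proved that an orientable field with fiber $D\otimes\K$ and of finite order $n$ is the stabilization of a field with fiber $M_N(D)$ for some $N$. We prove this for every $D$, without assuming the UCT, and with an explicit $N$. If $K_1(D)=0$, as in all known examples, and the base has dimension at most $2m+2$, one can take $N=n^m\prod_{p\mid n}p^{v_p(m!)}$. This value is optimal for every such $D$, every possible order and every dimension, and each of its divisors that is a multiple of $n$ occurs as an index. For $D=\C$ this determines all pairs of period and index on finite complexes of a given dimension and proves a conjecture of Antieau and Williams.\\[3mm]
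{\it MSC:} 46L80, 46L85, 46M20, 19L50, 55P65
\end{abstract}

\maketitle

\section{Introduction}

Fix a connected compact metrizable space $X$ and write $\K$ for the compact operators on $\ell^2$. By a theorem of Serre \cite{Gr}, a class in $H^3(X,\Z)$ has finite order precisely when it is the Dixmier-Douady class of a locally trivial field of matrix algebras. Dadarlat and Pennig extended this to fields with fiber $D\otimes\K$, where $D$ is strongly self-absorbing. The orientable fields of this kind form a group $\bar E^1_D(X)$ \cite{DP1}. Assuming that $D$ satisfies the UCT and is quasidiagonal or purely infinite, they identified its torsion subgroup with a Brauer group $Br_D(X)$ of fields with fibers $M_N(D)$ \cite[Thm.~2.15]{DP2}. They also showed that a class $\alpha$ with $n\alpha=0$ is represented by a field with fiber $M_{n^k}(D)$ for some $k$ \cite[Thm.~2.11]{DP2}. Their argument gives no estimate for $k$.

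In this paper we find the best possible matrix size and remove the assumptions on $D$ from the description of the Brauer group. For $n\geq1$ and $m\geq0$ put
\[
\nu(n,m)=n^m\prod_{p\mid n}p^{v_p(m!)},
\]
where $v_p$ is the $p$-adic valuation. Suppose that $\dim X\leq d$ and $n\alpha=0$, and let $m=\lfloor (d-1)/2\rfloor$. We show that if $K_1(D)=0$, for instance if $D$ satisfies the UCT, then $\alpha$ is represented by a field with fiber
\[
M_{\nu(n,m)}(D),
\]
see Theorem~\ref{thm:main}. The exact condition for this bound to hold is that multiplication by $n$ be bijective on $K_1(D)$, see Corollary~\ref{cor:K1}. The size $\nu(n,d-1)$ works with no condition on $D$, and hence $Br_D(X)\cong\Tor(\bar E^1_D(X))$ for all strongly self-absorbing $D$, see Definition~\ref{def:Brauer} and Theorem~\ref{thm:Brauer}.

The last section shows that $\nu(n,m)$ cannot be lowered. Let $n$ be any integer that occurs as the order of a class for $D$, and suppose that
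\[
n\mid N\mid \nu(n,m).
\]
We construct a class of order $n$ on a finite complex of dimension at most $d$ which is represented by a field with fiber $M_r(D)$ exactly when $N\mid r$, see Theorem~\ref{thm:sharp}.

For $D=\C$ the question is the topological period-index problem of Antieau and Williams \cite{AW1}. They proved that the index divides $\nu(n,m)$ \cite[Thm.~A]{AW3} and conjectured that this is sharp when $n$ is prime to $m!$ \cite[Conj.~C]{AW3}. Sharpness was established for $d\leq 6$ in \cite{AW1,AW2}, for $d=8$ and $4\nmid n$ by Gu \cite{Gu1}, and recently for $n$ a power of an odd prime $p$ and $d\leq 2p+2$ by Crowley and Gu \cite{CG}. We obtain it for all $n$ and $d$, see Corollary~\ref{cor:classical}. This contradicts the smaller bound stated in \cite{Gu2} for $d=8$ and $4\mid n$; Remark~\ref{rem:Gu} checks the first such case directly. For $D\neq\C$ the closest earlier work is that of Ershov \cite{Er}, who describes the possible matrix sizes in terms of the clutching function when $D=M_{l^\infty}$ and $X$ is a suspension.

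The upper bound in \cite{AW3} rests on Cartan's computation of the homology of $K(\Z/n,2)$, a space which does not account for the higher twists in $\bar E^1_D(X)$. We also bound a sequence of obstructions one at a time, but we take them from a Goodwillie tower. They lie in the connective K-theory of extended powers of a Moore spectrum, where Newton's identity for the symmetric groups controls their orders. The lower bound comes from the fact that $\nu(n,m)$ is the denominator of $\binom{1/n}{m}$. Integrality of twisted Chern characters has been used in a related way in algebraic geometry, see \cite{Ho}.

\section{Background and main results}

Throughout, $D$ is a strongly self-absorbing $C^*$-algebra \cite{TW}, and we allow $D=\C$. All fields are locally trivial, and their tensor products and isomorphisms are taken over the base. A field with fiber $D\otimes\K$ is \emph{orientable} if its structure group reduces to the identity component $\Aut_0(D\otimes\K)$. We use the following facts, in which $X$ is connected, compact and metrizable.
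\begin{itemize}
\item[(1)] $\Aut(D)$ is contractible. The group $\pi_0\Aut(D\otimes\K)$ is the group of positive units of the ring $K_0(D)$ and acts on $K_0(D)$ by multiplication. For $D\neq\C$ and $i\geq1$ one has $\pi_i\Aut(D\otimes\K)\cong K_i(D)$ \cite[Thms.~2.3, 2.18]{DP1}, while $\Aut(\K)$ is a $K(\Z,2)$.
\item[(2)] The isomorphism classes of orientable fields form, under tensor product, the group $\bar E^1_D(X)=[X,B\Aut_0(D\otimes\K)]$ of a cohomology theory \cite{DP1}, \cite[Prop.~2.3]{DP2}.
\item[(3)] $X$ is an inverse limit of connected finite complexes $X_i$, which can be taken of dimension at most $d$ if $X$ has covering dimension at most $d$ \cite[\S1.13]{En}. Since $B\Aut_0(D\otimes\K)$ has the homotopy type of a CW complex \cite{DP1}, we have $\bar E^1_D(X)=\varinjlim\bar E^1_D(X_i)$.
\item[(4)] If $A$ has fiber $D\otimes\K$ and $q\in A$ is a full projection, then $qAq\otimes\K\cong A$. If $B$ has fiber $M_N(D)$ and $B\otimes\K$ is orientable, then $[B\otimes\K]$ has finite order. Both statements appear in the proof of \cite[Thm.~2.10]{DP2}, with arguments valid for every $D$. The first one rests on Brown's theorem \cite{Br}.
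\item[(5)] If $D$ satisfies the UCT, then $K_0(D)$ is torsion free and $K_1(D)=0$ \cite[Prop.~5.1]{TW}.
\end{itemize}

\begin{definition}
Let $\alpha\in\bar E^1_D(X)$ have finite order. This order is the \emph{period} $\per(\alpha)$. An integer $N\geq1$ is a \emph{degree} of $\alpha$ if $\alpha=[B\otimes\K]$ for a field $B$ with fiber $M_N(D)$. The \emph{index} $\ind(\alpha)$ is the greatest common divisor of all degrees.
\end{definition}

A multiple of a degree is a degree, and a degree of $\alpha$ is a degree of every pullback of $\alpha$.

We work in the $\infty$-category $\Sp$ of spectra, with smash product $\otimes$ and unit $\Sph$. Commutative algebra means $E_\infty$-algebra, and $ku$ is the connective cover of $KU$. A spectrum is \emph{$c$-connective} if its homotopy groups vanish in degrees less than $c$. A \emph{local system} on a finite complex $X$ is a functor $x\mapsto L_x$ on the $\infty$-groupoid of $X$, and $\Gamma(X,L)$ denotes its limit. If $R$ is a commutative algebra, the local systems of $R$-modules with fibers equivalent to $R$ form the group $[X,BGL_1R]=(gl_1R)^1(X)$ under $\otimes_R$. For such a system on a connected $X$, we say that $\xi\in\pi_0\Gamma(X,L)$ \emph{has rank $N$} if $\xi(x)$ is $N$ times a generator of the $\pi_0R$-module $\pi_0L_x$ for one, and hence every, $x\in X$.

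The next lemma is the known description of higher twisted K-theory, see \cite{DP3,Pe,BLP}. We recall how it is obtained.

\begin{lemma}\label{lem:local}
There is a commutative $KU$-algebra $R$ with $\pi_*R=K_*(D)$, and for each field $A$ with fiber $D\otimes\K$ over a finite complex $X$ there is a local system $L_A$ of $R$-modules with fibers equivalent to $R$, such that
\[
L_{A\otimes A'}\simeq L_A\otimes_RL_{A'}\qquad\text{and}\qquad K_0(A)\cong\pi_0\Gamma(X,L_A),
\]
naturally in $X$. A trivial field gives a constant system.
\end{lemma}

\begin{proof}
K-theory is a lax symmetric monoidal functor $K$ from the $\infty$-category of separable $C^*$-algebras, with the point-norm mapping spaces, to $KU$-modules. The unit $\C\to D$ is an idempotent in this $\infty$-category, see \cite[\S5]{BLP}. By \cite[\S4.8.2]{HA}, $D$ is then a commutative algebra whose modules form a full subcategory with the same tensor product. This subcategory contains $D\otimes\K$, and $K$ restricts to a lax symmetric monoidal functor from it to modules over $R=K(D)$.

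Composing with the classifying map of $A$ gives $L_A\colon x\mapsto K(A(x))$. The structure map $L_A\otimes_RL_{A'}\to L_{A\otimes A'}$ is an equivalence, since by stability of $K$ it is $R\otimes_RR\to R$ on each fiber. The evaluation maps induce $K(A)\to\Gamma(X,L_A)$. This is an equivalence over a disk, and hence over $X$ by Mayer-Vietoris and induction on cells.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $A$ be an orientable field with fiber $D\otimes\K$ over a connected finite complex $X$ of dimension at most $d$, and let $N\geq1$. If $N$ is a degree of $[A]$, then $K_0(A)$ contains an element of rank $N$. The converse holds if $D\neq\C$ or $2N\geq d$.
\end{lemma}

\begin{proof}
If $A\cong B\otimes\K$ and $B$ has fiber $M_N(D)$, then $[1_B]$ has rank $N$.

For the converse, let $e_N\in\K$ be a projection of rank $N$ and let $\mathcal P$ be the path component of $q_0=1_D\otimes e_N$ in the space of projections of $D\otimes\K$. The unitary group of the multiplier algebra $M(D\otimes\K)$ is contractible \cite{Mi}. It acts transitively on $\mathcal P$, with local sections and with stabilizer isomorphic to $U(M_N(D))\times U(M(D\otimes\K))$. Thus the natural map $\pi_k\mathcal P\to K_k(D)$ is identified with $\pi_{k-1}U(M_N(D))\to K_k(D)$. It is bijective for $1\leq k\leq d$. For $D=\C$ this holds because $d\leq 2N$. For $D\neq\C$ it holds because $D$ absorbs the Jiang-Su algebra $\ZZ$ \cite{Wi}, and the unitary group of a unital $\ZZ$-stable algebra is weakly equivalent to its stable unitary group \cite{Ji}.

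Let $\xi\in K_0(A)$ have rank $N$, and fix a reduction of the structure group to $\Aut_0(D\otimes\K)$. After multiplying $\xi$ by a unit of $K_0(D)$, we have $\xi(x)=[q_0]$ in all the corresponding local trivializations. We construct, one cell at a time, a projection $q\in A$ with values in $\mathcal P$ and $[q]=\xi$. At the vertices take $q_0$. Suppose that $q$ is defined on a subcomplex, where it represents the restriction of $\xi$, and attach a $k$-cell. Trivialize $A$ over the characteristic disk. If $k=1$, then $q$ extends since $\mathcal P$ is connected. If $k\geq2$, the boundary map $S^{k-1}\to\mathcal P$ has trivial class in $K_{k-1}(D)$, because $\xi$ extends over the disk. So $q$ extends in this case too. The difference $\xi-[q]$ now comes from the group $K_k(D)$ of the open cell, and we remove it by changing the extension by an element of $\pi_k\mathcal P$.

The projection $q$ is full and is locally unitarily equivalent to $q_0$. Hence $qAq$ is a field with fiber $M_N(D)$, and $qAq\otimes\K\cong A$ by (4).
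\end{proof}

To produce elements of small rank we need two formulas for tensor powers. Let $R$ be any commutative $ku$-algebra and $G$ a finite group. In the symmetric monoidal $\infty$-category of functors from $BG$ to $R$-modules, the endomorphism ring of the unit is $R^0(BG)$. A virtual complex representation $a$ of $G$ defines a class in $K^0(BG)=ku^0(BG)$, and so an endomorphism $a\cdot\id_W$ of every object $W$. For $H\leq G$, the transfer in K-theory corresponds to induction of representations \cite[Ch.~4]{Ad}. By the projection formula, $(\Ind_H^Ga)\cdot\id_W$ is the transfer of the $H$-equivariant endomorphism $a\cdot\id_W$. In particular,
\begin{equation}\label{eq:ind}\tag{2.a}
a\cdot\id_W=0\ \text{ over }BH\quad\Longrightarrow\quad(\Ind_H^Ga)\cdot\id_W=0\ \text{ over }BG.
\end{equation}
Next let $V$ be an $R$-module and let $\Sigma_k$ permute the factors of $V^{\otimes k}$, the tensor power over $R$. Then
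\begin{equation}\label{eq:power}\tag{2.b}
(n\cdot\id_V)^{\otimes k}=[(\C^n)^{\otimes k}]\cdot\id_{V^{\otimes k}}\quad\text{over }B\Sigma_k.
\end{equation}
Indeed, $n\cdot\id_V=(n\cdot\id_R)\otimes\id_V$, so it suffices to treat $V=R$. Write $n\cdot\id_R$ as the diagonal $R\to R^n$ followed by the sum. Its $k$-th power is the diagonal followed by the sum for the $\Sigma_k$-set $\{1,\dots,n\}^k$. This is the sum over the orbits of the transfers of $1$, which is the class of the permutation representation.

The following estimate is the source of the function $\nu$. The virtual representations in its proof are familiar from Atiyah's treatment of power operations \cite{At}. For computations of the periodic K-theory of extended powers, see McClure \cite[Ch.~IX]{BMMS}.

\begin{lemma}\label{lem:Newton}
Let $V$ be a $ku$-module with $n\cdot\id_V=0$ and let $j\geq1$. All homotopy groups of $(V^{\otimes j})_{h\Sigma_j}$, with the tensor power taken over $ku$, are annihilated by
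\[
n\prod_{p\mid n}p^{v_p(j)}=\nu(n,j)/\nu(n,j-1).
\]
\end{lemma}

\begin{proof}
Let $\rho_k$ be the reduced permutation representation of $\Sigma_k$, of dimension $k-1$, and put $\tau_k=\sum_i(-1)^i\Lambda^i\rho_k$. Its character at $\sigma$ is $\det(1-\rho_k(\sigma))$, which is $k$ if $\sigma$ is a $k$-cycle and $0$ otherwise. The character of $(\C^n)^{\otimes k}$ at a $k$-cycle is $n$. Therefore $\tau_k\cdot[(\C^n)^{\otimes k}]=n\tau_k$. Since a tensor power of a null map is equivariantly null, \eqref{eq:power} gives
\[
n\tau_k\cdot\id_{V^{\otimes k}}=\tau_k\cdot(n\cdot\id_V)^{\otimes k}=0\quad\text{over }B\Sigma_k.
\]
For $1\leq k\leq j$ let $a_k=\Ind_{\Sigma_k\times\Sigma_{j-k}}^{\Sigma_j}(\tau_k\boxtimes1)$. By \eqref{eq:ind}, $na_k$ acts as zero on $V^{\otimes j}$ over $B\Sigma_j$. The character of $a_k$ at $\sigma$ is $k$ times the number of cycles of length $k$ in $\sigma$. Hence $a_1+\dots+a_j=j$, which is Newton's identity. So $nj$ acts as zero on $V^{\otimes j}$ over $B\Sigma_j$, and thus on the homotopy orbits.

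Finally, $V[1/n]=0$ implies $(V^{\otimes j})_{h\Sigma_j}[1/n]=0$. Every homotopy class is therefore killed by a power of $n$, and the prime factors of $j$ that do not divide $n$ can be dropped.
\end{proof}

We will use three facts from Goodwillie calculus. Let $\mathcal C$ be an $\infty$-category with finite colimits and a final object $*$, and let $F\colon\mathcal C\to\Sp$ be a functor.
\begin{itemize}
\item[(G1)] There is a Taylor tower $F\to\cdots\to P_jF\to P_{j-1}F\to\cdots\to P_0F=F(*)$. Its $j$-th layer, the fiber of $P_jF\to P_{j-1}F$, is $j$-homogeneous. The tower commutes with smashing with a fixed spectrum and with precomposition by functors that preserve pushouts and the final object \cite[\S\S6.1.1, 6.1.2]{HA}.
\item[(G2)] Let $\mathcal C_*$ be the $\infty$-category of pointed objects of $\mathcal C$. For $j\geq1$, restriction along $\mathcal C_*\to\mathcal C$ is an equivalence between the $\infty$-categories of $j$-homogeneous functors to $\Sp$ \cite[Prop.~6.1.2.11]{HA}; this goes back to \cite[\S4]{Go}.
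\item[(G3)] For $j\geq1$ the $j$-th layer of $\Sigma^\infty_+\Omega^\infty\colon\Sp\to\Sp$ is $Y\mapsto(Y^{\otimes j})_{h\Sigma_j}$, and the tower converges on $1$-connective spectra \cite{Go,AK}. Consequently, if $Y$ is $c$-connective with $c\geq1$, the map from $\Sigma^\infty_+\Omega^\infty Y$ to the $m$-th stage has $c(m+1)$-connective fiber.
\end{itemize}

\begin{proposition}\label{prop:section}
Let $R$ be a commutative $ku$-algebra, let $c\geq1$, and let $g$ be the $c$-connective cover of $gl_1R$. Let $X$ be a connected finite complex with $\dim X\leq c(m+1)$. Suppose that $\lambda\in g^1(X)$ satisfies $n\lambda=0$, and let $L$ be the associated local system of $R$-modules. Then $\pi_0\Gamma(X,L)$ contains an element of rank $\nu(n,m)$.
\end{proposition}

\begin{proof}
Let $\mathcal C=\Sp_{/\Sph}$. For an object $E\to\Sph$ let $\bar E$ be its fiber and let $T(E)=\Map_{\mathcal C}(\Sph,E)$ be its space of sections, which may be empty. Define
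\[
F(E)=ku\otimes\Sigma^\infty_+T(E).
\]
Then $P_0F=ku$. We call the image of a class in $\pi_0P_0F=\Z$ its augmentation.

\emph{Step 1: the layers of $F$.} The pointed objects of $\mathcal C$ are identified with $\Sp$ by $Y\mapsto\Sph\oplus Y$, and $F(\Sph\oplus Y)=ku\otimes\Sigma^\infty_+\Omega^\infty Y$. Since $E\mapsto\bar E$ preserves pushouts and the final object, the functor
\begin{equation}\label{eq:layer}\tag{2.c}
E\longmapsto ku\otimes(\bar E^{\otimes j})_{h\Sigma_j}
\end{equation}
is $j$-homogeneous on $\mathcal C$. By (G1) and (G3) it agrees on $\mathcal C_*$ with the $j$-th layer of $F$. By (G2) it is the $j$-th layer of $F$ on all of $\mathcal C$.

\emph{Step 2: a universal class.} Let $U\in\mathcal C$ be the object $n\colon\Sph\to\Sph$. By \eqref{eq:layer}, the $j$-th layer at $U$ is $(V^{\otimes j})_{h\Sigma_j}$ for the $ku$-module $V=ku\otimes\bar U=\Sigma^{-1}ku/n$. Since $\pi_1(ku/n)=0$, the group of homotopy classes of $ku$-linear endomorphisms of $ku/n$ embeds in $\pi_0(ku/n)=\Z/n$. Thus $n\cdot\id_V=0$. By Lemma~\ref{lem:Newton} and the exact sequence
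\[
\pi_0P_jF(U)\to\pi_0P_{j-1}F(U)\to\pi_{-1}(V^{\otimes j})_{h\Sigma_j},
\]
every class in the middle group lifts after multiplication by $\nu(n,j)/\nu(n,j-1)$. Starting from $1\in\pi_0P_0F(U)$, we obtain a class in $\pi_0P_mF(U)$ of augmentation $\nu(n,m)$.

\emph{Step 3: passing to $X$.} Represent $\lambda$ by a map $X\to\Map(\Sph,\Sigma g)$, and let $E_x\to\Sph$ be the fiber of $\lambda(x)\colon\Sph\to\Sigma g$. This is a local system $E$ on $X$ with values in $\mathcal C$. A nullhomotopy of $n\lambda$ is a nullhomotopy of $\lambda(x)\circ n$ that is natural in $x$. It therefore gives a map from the constant system $U$ to $E$, and so a map
\[
P_mF(U)\longrightarrow\Gamma(X,P_mF(E)).
\]
The class of Step 2 goes to a section with augmentation $\nu(n,m)$ at each point.

Since $\pi_0\Sigma g=0$, each $E_x$ is equivalent in $\mathcal C$ to $\Sph\oplus g$. By (G3), the fiber $C_x$ of $F(E_x)\to P_mF(E_x)$ is $c(m+1)$-connective. As $\dim X\leq c(m+1)$, we have $\pi_{-1}\Gamma(X,C)=0$. So our section lifts to a class $\eta\in\pi_0\Gamma(X,F(E))$.

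\emph{Step 4: passing to $L$.} The space $T(E_x)$ is the space of nullhomotopies of $\lambda(x)$. Under $\Omega^\infty\Sigma g\to BGL_1R$, such a nullhomotopy gives an equivalence $R\to L_x$. Evaluation at $1$ defines a map $T(E_x)\to\Omega^\infty L_x$, natural in $x$. Its adjoint is a map of local systems of $ku$-modules $\mu\colon F(E)\to L$. The space $T(E_x)\simeq\Omega^\infty g$ is connected. Hence the augmentation identifies $\pi_0F(E_x)$ with $\Z$, generated by the class of a point, and $\mu$ sends this class to a generator of $\pi_0L_x$. Thus $\mu(\eta)$ has rank $\nu(n,m)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $D$ be any strongly self-absorbing $C^*$-algebra, and let $X$ be a connected compact metrizable space of covering dimension at most $d$, where $d\geq1$. Let $\alpha\in\bar E^1_D(X)$ satisfy $n\alpha=0$, where $n\geq1$.
\begin{itemize}
\item[(i)] $\nu(n,d-1)$ is a degree of $\alpha$.
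\item[(ii)] If multiplication by $n$ is bijective on $K_1(D)$, in particular if $D$ satisfies the UCT, then $\nu(n,\lfloor(d-1)/2\rfloor)$ is a degree of $\alpha$.
\end{itemize}
\end{theorem}

\begin{proof}
The case $n=1$ is trivial, so let $n\geq2$. By (3), $\alpha$ is the pullback of a class killed by $n$ on a connected finite complex of dimension at most $d$. We may therefore assume that $X$ is such a complex. Write $\alpha=[A]$, take $R$ and $L_A$ from Lemma~\ref{lem:local}, and let $g_c$ be the $c$-connective cover of $gl_1R$.

(i) The class of $L_A$ in $(gl_1R)^1(X)$ is killed by $n$. Its image in $H^1(X,K_0(D)^\times)$ vanishes because $A$ is orientable, so it comes from some $\lambda\in g_1^1(X)$. Since $X$ is connected, $(gl_1R)^0(X)\to H^0(X,K_0(D)^\times)$ is onto, and so $g_1^1(X)\to(gl_1R)^1(X)$ is injective. Thus $n\lambda=0$. Proposition~\ref{prop:section}, with $c=1$ and $m=d-1$, gives an element of $K_0(A)$ of rank $\nu(n,m)$.

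(ii) Consider the exact sequence
\[
H^1(X,K_1(D))\xrightarrow{\ \partial\ }g_2^1(X)\to g_1^1(X)\to H^2(X,K_1(D)).
\]
Multiplication by $n$ is bijective on the outer groups. Hence $\lambda$ lifts to some $\lambda'\in g_2^1(X)$, and $n\lambda'=\partial(ny)$ for some $y$. The lift $\lambda'-\partial y$ is killed by $n$. Proposition~\ref{prop:section}, with $c=2$ and $m=\lfloor(d-1)/2\rfloor$, gives an element of $K_0(A)$ of rank $\nu(n,m)$.

In both cases $\nu(n,m)\geq2^m\geq m+1\geq d/2$, and Lemma~\ref{lem:rank} completes the proof.
\end{proof}

The hypothesis in (ii) cannot be weakened.

\begin{corollary}\label{cor:K1}
For a strongly self-absorbing $C^*$-algebra $D$ and $n\geq2$, the following are equivalent.
\begin{itemize}
\item[(a)] Multiplication by $n$ is bijective on $K_1(D)$.
\item[(b)] For all $d$, $X$ and $\alpha$ as in Theorem~\ref{thm:main}, the number $\nu(n,\lfloor(d-1)/2\rfloor)$ is a degree of $\alpha$.
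\end{itemize}
\end{corollary}

\begin{proof}
It remains to prove (b) $\Rightarrow$ (a). Let $X$ be a connected finite $2$-complex. By (1) and (2), $\bar E^1_D(X)\cong H^2(X,K_1(D))$. By (b), a class killed by $n$ has degree $\nu(n,0)=1$, so it vanishes because $\Aut(D)$ is contractible. For $X=S^2$ this says that $n$ is injective on $K_1(D)$. For $X=S^1\cup_ne^2$ it says that $K_1(D)/nK_1(D)=0$.
\end{proof}

We know of no $D$ for which (a) fails. If one exists, we do not claim that the bound in Theorem~\ref{thm:main}(i) is optimal for it.

\begin{definition}\label{def:Brauer}
Let $X$ be connected, compact and metrizable. Consider the fields $B$ over $X$ with fiber $M_N(D)$, for some $N\geq1$, such that $B\otimes\K$ is orientable. Call $B_1$ and $B_2$ equivalent if there are full projections $q_i\in C(X,M_{r_i}(D))$ with
\[
B_1\otimes q_1C(X,M_{r_1}(D))q_1\cong B_2\otimes q_2C(X,M_{r_2}(D))q_2.
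\]
The equivalence classes form a commutative monoid $Br_D(X)$ under tensor product.
\end{definition}

This is \cite[Def.~2.13]{DP2} with orientability made explicit. The monodromy of $B\otimes\K$ consists of units $u\in K_0(D)$ with $Nu=N$. So orientability is automatic if $K_0(D)$ is torsion free, and in particular under the UCT.

\begin{theorem}\label{thm:Brauer}
For every strongly self-absorbing $C^*$-algebra $D$ and every connected compact metrizable space $X$, stabilization induces an isomorphism of groups $Br_D(X)\cong\Tor(\bar E^1_D(X))$.
\end{theorem}

\begin{proof}
By (4), stabilization is a well-defined morphism of monoids into the torsion subgroup. By (3), a torsion class is pulled back from a torsion class on a finite complex, so Theorem~\ref{thm:main}(i) gives surjectivity. We finish as in \cite[Thm.~2.15]{DP2}. If $B\otimes\K\cong C(X,D\otimes\K)$, the image of $1_B\otimes e_1$ is equivalent to a full projection $q\in C(X,M_r(D))$ for some $r$. Then $B\cong qC(X,M_r(D))q$ represents the unit of $Br_D(X)$. A surjective morphism from a commutative monoid to a group is an isomorphism if only the unit maps to the unit.
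\end{proof}

\section{Fields with prescribed period and index}

If a prime is invertible in $K_0(D)$, then it is invertible on $K_*(D)$, and hence on $\bar E^1_D(X)$ by (1)--(3). Such a prime never divides a period. We will see that this is the only restriction on periods. Let $\Lambda$ be the quotient of the ring $K_0(D)$ by its torsion ideal. The first lemma is needed only in the absence of the UCT. It is a consequence of the nilpotence theorem of Mathew, Naumann and Noel \cite{MNN}, and we include a direct proof.

\begin{lemma}\label{lem:divisible}
Suppose that the prime $p$ is not invertible in $K_0(D)$. If $r\in\Z$ and $r\cdot1\in p^e\Lambda$, then $p^e\mid r$.
\end{lemma}

\begin{proof}
Otherwise $p$ is invertible in the torsion free ring $\Lambda$, so $px=1+z$ in $K_0(D)$ for some $x$ and some torsion element $z$. It suffices to show that $z$ is nilpotent.

Suppose that it is not. Let $R$ be as in Lemma~\ref{lem:local}. Inverting $z$ and localizing at a suitable prime $\ell$, we obtain a commutative $KU$-algebra $R'$ in which $1$ has additive order $s=\ell^a$ with $a\geq1$. Apply \eqref{eq:power} to $V=R'$ and restrict to the cyclic group $C_\ell\leq\Sigma_\ell$. We find that the representation
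\[
(\C^s)^{\otimes\ell}=s+\frac{s^\ell-s}{\ell}\,\C[C_\ell]
\]
vanishes in $R'^0(BC_\ell)$. By the Gysin sequence of $BC_\ell\to\CP^\infty$, this ring contains $(\pi_0R')[[y]]/((1+y)^\ell-1)$, where $1+y$ is a generating character. As $\ell$ is nilpotent in $\pi_0R'$, this subring is free over $\pi_0R'$ on $1,y,\dots,y^{\ell-1}$. The regular representation $\sum_{i<\ell}(1+y)^i$ is monic of degree $\ell-1$. Therefore $(s^\ell-s)/\ell=0$ in $\pi_0R'$. This is impossible, since that integer has $\ell$-adic valuation $a-1$.
\end{proof}

Note that $\nu(n,i)$ is the denominator, in lowest terms, of
\[
\binom{1/n}{i}=\frac{\prod_{k=0}^{i-1}(1-kn)}{n^i\,i!}.
\]
Indeed, the displayed numerator is prime to $n$, and for $p\nmid n$ a binomial coefficient of the $p$-adic integer $1/n$ is a $p$-adic integer.

\begin{lemma}\label{lem:test}
Let $n>1$ be a power of a prime $p$, and let $n\mid N\mid\nu(n,m)$. There are a connected finite complex $Y\supseteq\CP^1$ of dimension at most $2m$ with only even cells, a class $y\in H^2(Y,\Z)$ that restricts to a generator on $\CP^1$, and a vector bundle $V$ of rank $N$ on $Y$ such that
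\[
\ch(V)=Ne^{y/n}\qquad\text{and}\qquad[V]\notin pK^0(Y).
\]
\end{lemma}

\begin{proof}
Let $j$ be minimal with $N\mid\nu(n,j)$. Then $1\leq j\leq m$, and $\nu(n,j-1)\mid N$ because both numbers are powers of $p$. Put $t=\nu(n,j)/N$. If $j=1$, then $t=1$ and we take $Y=\CP^1$. If $j\geq2$, form $Y$ by attaching a $2j$-cell to $\CP^{j-1}$ along $t$ times the Hopf map. In both cases there is a map $Y\to\CP^j$ which is the identity on $\CP^{j-1}$ and has degree $t$ on the top cell.

Let $H$ be the pullback of the Hopf line bundle, $y=c_1(H)$ and $z=[H]-1$. The group $K^0(Y)$ is free on $1,z,\dots,z^{j-1},w$, where $w$ comes from the top cell and $z^j=tw$. In $K^0(Y)\otimes\Q$ consider
\[
v=N(1+z)^{1/n}=\sum_{i=0}^{j-1}N\binom{1/n}{i}z^i+\nu(n,j)\binom{1/n}{j}w.
\]
All coefficients on the right are integers, and the last one is prime to $p$. Also $\ch(v)=Ne^{y/n}$. Since $N\geq\nu(n,j-1)\geq2^{j-1}\geq j$, we have $\dim Y\leq2N$. Hence $v$ is the class of a vector bundle of rank $N$.
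\end{proof}

\begin{theorem}\label{thm:sharp}
Let $D$ be any strongly self-absorbing $C^*$-algebra, let $d\geq3$ and put $m=\lfloor(d-1)/2\rfloor$. Let $n\geq2$ have no prime factor that is invertible in $K_0(D)$, and let $n\mid N\mid\nu(n,m)$. Then there are a simply connected finite complex $X$ of dimension at most $d$ and a class $\alpha\in\bar E^1_D(X)$ of period $n$ whose degrees are exactly the positive multiples of $N$.
\end{theorem}

\begin{proof}
Suppose first that $n$ is a power of a prime $p$, and take $Y$, $y$ and $V$ from Lemma~\ref{lem:test}.

The ring $H^*(BPU(N),\Q)$ is polynomial on the classes that pull back to the components of $e^{-c_1/N}\ch$ in degrees $4,6,\dots,2N$ on $BU(N)$. Choose integral classes $\kappa_2,\dots,\kappa_N$ that are nonzero multiples of these generators. The group $H^2(BPU(N),\Z/N)$ has a generator that pulls back to $c_1$ mod $N$. Let $\kappa_1$ be its reduction modulo $N/n$, and let $Z$ be the homotopy fiber of
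\[
(\kappa_1,\dots,\kappa_N)\colon BPU(N)\longrightarrow K(\Z/(N/n),2)\times\prod_{i=2}^NK(\Z,2i).
\]
This map is a rational equivalence of simply connected spaces of finite type, and on $\pi_2$ it is a surjection $\Z/N\to\Z/(N/n)$. So $Z$ is simply connected, its homotopy groups are finite, and $\pi_2Z=\Z/n$. In particular $Z$ is rationally acyclic and $H^3(Z,\Z)\cong\Z/n$.

Choose a CW model of $Z$ with finite skeleta and let $X$ be its $d$-skeleton. The map to $BPU(N)$ defines a field $B$ on $X$ with fiber $M_N(\C)$ whose Dixmier-Douady class is killed by $n$. Put $\alpha=[B\otimes D\otimes\K]$. Then $n\alpha=0$, and every positive multiple of $N$ is a degree of $\alpha$.

The cohomology of $Y$ is torsion free, $c_1(V)=(N/n)y$, and $e^{-c_1(V)/N}\ch(V)=N$. Hence all $\kappa_i$ vanish on the classifying map of $\End(V)$, which therefore lifts to $Z$. As $\dim Y\leq2m\leq d-1$, we obtain a map $f\colon Y\to X^{(d-1)}$ with $f^*B\cong\End(V)$.

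We claim that for $k\geq1$,
\begin{equation}\label{eq:claim}\tag{3.a}
r\text{ is a degree of }k\alpha\quad\Longrightarrow\quad r[V]^k\otimes1\in N^k\bigl(K^0(Y)\otimes\Lambda\bigr).
\end{equation}
By Lemma~\ref{lem:rank} there is $\xi\in K_0(B^{\otimes k}\otimes D)$ of rank $r$. After multiplication by a unit of $K_0(D)$, its value at a base point is $r\cdot1\in K_0(D)$. Then $\zeta=N^k\xi-r[1]$ vanishes at every point. The $i$-th quotient of the skeletal filtration of $K_0(B^{\otimes k}\otimes D)$ is a subquotient of $H^i(X,K_i(D))$, which is a torsion group for $0<i<d$. So a nonzero multiple of $\zeta$ vanishes on $X^{(d-1)}$, and $f^*\zeta$ is a torsion element. Since $Y$ has only even cells, Morita equivalence gives
\[
K_0(\End(V^{\otimes k})\otimes D)\cong K^0(Y)\otimes K_0(D),\qquad[1]\longmapsto[V]^k\otimes1.
\]
Thus $N^kf^*\xi=r[V]^k\otimes1$ modulo torsion, which proves \eqref{eq:claim}.

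Let $r$ be a degree of $\alpha$. In a basis of $K^0(Y)$, some coordinate $b$ of $[V]$ is prime to $p$. By \eqref{eq:claim} with $k=1$ we have $rb\cdot1\in N\Lambda$, and Lemma~\ref{lem:divisible} gives $N\mid r$.

Next let $k=\per(\alpha)$, so that $1$ is a degree of $k\alpha$. The restriction of $[V]^k$ to $\CP^1$ is $N^k+(kN^k/n)z$, where $z$ generates $\widetilde K^0(\CP^1)$. By \eqref{eq:claim} and Lemma~\ref{lem:divisible}, $N^k$ divides $kN^k/n$. Hence $n\mid k$, and the period is $n$.

For general $n$, let $n_p$ and $N_p$ be the $p$-primary parts of $n$ and $N$. Then $n_p\mid N_p\mid\nu(n_p,m)$, so we have a complex $X_p$ and a field $B_p$ as above for each $p\mid n$. On $X=\bigvee_pX_p$ glue the fields $B_p\otimes M_{N/N_p}(\C)$ to a field $B$, and put $\alpha=[B\otimes D\otimes\K]$. Then $n\alpha=0$ and $N$ is a degree of $\alpha$. Restriction to $X_p$ shows that $n_p$ divides the period and that $N_p$ divides every degree.
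\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:sharp} give the optimal exponent in \cite[Cor.~2.12]{DP2}.

\begin{corollary}
Let $D$, $d$, $m$ and $n$ be as in Theorem~\ref{thm:sharp}, and assume that $K_1(D)=0$. An integer $r\geq1$ is a degree of every class killed by $n$, on every connected compact metrizable space of dimension at most $d$, if and only if $\nu(n,m)\mid r$. The least $k$ for which $r=n^k$ has this property is
\[
k=m+\max_{p\mid n}\left\lceil\frac{v_p(m!)}{v_p(n)}\right\rceil.
\]
\end{corollary}

\begin{corollary}\label{cor:classical}
Let $d\geq3$, $m=\lfloor(d-1)/2\rfloor$ and $n\geq2$. There is a connected finite complex $X$ of dimension at most $d$ with a class in $H^3(X,\Z)$ of period $n$ and index $N$ if and only if
\[
n\mid N\mid\nu(n,m).
\]
The Bockstein of the fundamental class has index $\nu(n,m)$ on any finite $d$-skeleton of $K(\Z/n,2)$. In particular, \cite[Conj.~C]{AW3} holds.
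\end{corollary}

\begin{proof}
For $D=\C$ the period divides every degree \cite{Gr}. So the first assertion follows from Theorems~\ref{thm:main} and~\ref{thm:sharp}. By cellular approximation, a class of period $n$ and index $\nu(n,m)$ on such a complex is pulled back from the $d$-skeleton of $K(\Z/n,2)$. The index on the skeleton is therefore a multiple of $\nu(n,m)$, and it is a divisor by Theorem~\ref{thm:main}. The conjecture is the case where $d=2m+2$ and $n$ is prime to $m!$, so that $\nu(n,m)=n^m$.
\end{proof}

\begin{remark}\label{rem:Gu}
Let $X$ be an $8$-skeleton of $K(\Z/4,2)$. Corollary~\ref{cor:classical} gives the index $\nu(4,3)=128$, whereas \cite[Thm.~1.3]{Gu2} states that it is $64$. The value $64$ can be excluded by hand. If it were the index, there would be a twisted K-class of rank $64$, and by Lemma~\ref{lem:rank} a principal $PU(64)$-bundle on $X$ with Dixmier-Douady class of order $4$. Its class in $H^2(X,\Z/64)\cong\Z/4$ would also have order $4$. Pull the bundle back along a map $\CP^3\to X$ that is onto on $H_2$. It becomes the projectivization of a vector bundle $V$ with $c_1(V)=16ay$, where $a$ is odd and $y$ generates $H^2(\CP^3,\Z)$. Since $H^4(X,\Q)=H^6(X,\Q)=0$, we have $\ch(V)=64e^{ay/4}$. Hence
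\[
c(V)=(1+ay/4)^{64}=1+16ay+126a^2y^2+651a^3y^3.
\]
This violates the Schwarzenberger condition $c_3\equiv c_1c_2\pmod2$, which follows from the Wu formula $Sq^2c_2=c_1c_2+c_3$ and from $Sq^2(y^2)=0$.
\end{remark}

For $D\neq\C$ the indices constructed in Theorem~\ref{thm:sharp} need not be the only ones, because the period can fail to divide the index. We do not classify the remaining values here.

\begin{example}
Let $D=\ZZ$. Form $Y$ by attaching a $4$-cell to $\RP^3$ along twice the covering map $S^3\to\RP^3$. There is a map $Y\to\RP^4$ of degree two on the top cell. The reduced integral cohomology of $Y$ consists of $\Z/2$ in degree $2$ and $\Z/4$ in degree $4$, so the top cell gives a class $w\in\widetilde K^0(Y)$ of order $4$. Let $a$ be the pullback of the standard generator of $\widetilde K^0(\RP^4)$. Then $a^2=-2a=2w$ and $aw=w^2=0$. Thus $u=1+a+w$ satisfies
\[
2u=2,\qquad u^2=1+2w\neq1,\qquad u^4=1.
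\]
By \cite[Thm.~2.22]{DP1}, clutching identifies $\bar E^1_{\ZZ}(\Sigma Y)$ with the multiplicative group $1+\widetilde K^0(Y)$. So $u$ defines a class $\alpha$ of period $4$ on the $5$-dimensional complex $\Sigma Y$. Since $2u=2$, the Mayer-Vietoris sequence gives a twisted K-class of rank $2$; compare \cite[Thm.~1.1]{Er}. By Lemma~\ref{lem:rank}, $2$ is a degree of $\alpha$. By the same lemma there is no class of rank $1$, as $\alpha\neq0$. Hence $\per(\alpha)=4$ and $\ind(\alpha)=2$.
\end{example}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Ad} J.~F. Adams, \emph{Infinite loop spaces}, Ann. of Math. Studies 90, Princeton Univ. Press, 1978.

\bibitem{AK} S.~T. Ahearn and N.~J. Kuhn, Product and other fine structure in polynomial resolutions of mapping spaces, \emph{Algebr. Geom. Topol.} 2 (2002), 591--647.

\bibitem{AW1} B.~Antieau and B.~Williams, The period-index problem for twisted topological K-theory, \emph{Geom. Topol.} 18 (2014), 1115--1148.

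\bibitem{AW2} B.~Antieau and B.~Williams, The topological period-index problem over 6-complexes, \emph{J. Topol.} 7 (2014), 617--640.

\bibitem{AW3} B.~Antieau and B.~Williams, The topological period-index conjecture, \emph{Math. Res. Lett.} 28 (2021); arXiv:2003.10539.

\bibitem{At} M.~F. Atiyah, Power operations in K-theory, \emph{Quart. J. Math. Oxford} 17 (1966), 165--193.

\bibitem{Br} L.~G. Brown, Stable isomorphism of hereditary subalgebras of $C^*$-algebras, \emph{Pacific J. Math.} 71 (1977), 335--348.

\bibitem{BMMS} R.~R. Bruner, J.~P. May, J.~E. McClure and M.~Steinberger, \emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Math. 1176, Springer, 1986.

\bibitem{BLP} U.~Bunke, M.~Land and U.~Pennig, A survey on operator K-theory via homotopical algebra, arXiv:2311.17191.

\bibitem{CG} D.~Crowley and X.~Gu, The $p$-local topological period-index problem in dimensions $2p+2$ and below, arXiv:2611.04265.

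\bibitem{DP1} M.~Dadarlat and U.~Pennig, A Dixmier-Douady theory for strongly self-absorbing $C^*$-algebras, \emph{J. Reine Angew. Math.} 718 (2016), 153--181.

\bibitem{DP2} M.~Dadarlat and U.~Pennig, A Dixmier-Douady theory for strongly self-absorbing $C^*$-algebras II: the Brauer group, \emph{J. Noncommut. Geom.} 9 (2015), 1137--1154.

\bibitem{DP3} M.~Dadarlat and U.~Pennig, Unit spectra of K-theory from strongly self-absorbing $C^*$-algebras, \emph{Algebr. Geom. Topol.} 15 (2015), 137--168.

\bibitem{En} R.~Engelking, \emph{Dimension theory}, North-Holland, 1978.

\bibitem{Er} A.~V. Ershov, Prescribed matrix size for UHF Brauer classes on suspensions, arXiv:2611.29404.

\bibitem{Go} T.~G. Goodwillie, Calculus III: Taylor series, \emph{Geom. Topol.} 7 (2003), 645--711.

\bibitem{Gr} A.~Grothendieck, Le groupe de Brauer I, in \emph{Dix expos\'es sur la cohomologie des sch\'emas}, North-Holland, 1968, 46--66.

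\bibitem{Gu1} X.~Gu, The topological period-index problem over 8-complexes, I, \emph{J. Topol.} 12 (2019), 1368--1395.

\bibitem{Gu2} X.~Gu, The topological period-index problem over 8-complexes, II, \emph{Proc. Amer. Math. Soc.} 148 (2020); arXiv:1803.05100.

\bibitem{Ho} J.~Hotchkiss, Hodge theory of twisted derived categories and the period-index problem, preprint, 2022.

\bibitem{Ji} X.~Jiang, Nonstable K-theory for $\ZZ$-stable $C^*$-algebras, arXiv:math/9707228.

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{MNN} A.~Mathew, N.~Naumann and J.~Noel, On a nilpotence conjecture of J.~P. May, \emph{J. Topol.} 8 (2015), 917--932.

\bibitem{Mi} J.~A. Mingo, K-theory and multipliers of stable $C^*$-algebras, \emph{Trans. Amer. Math. Soc.} 299 (1987), 397--411.

\bibitem{Pe} U.~Pennig, A non-commutative model for higher twisted K-theory, \emph{J. Topol.} 9 (2016), 27--50.

\bibitem{TW} A.~S. Toms and W.~Winter, Strongly self-absorbing $C^*$-algebras, \emph{Trans. Amer. Math. Soc.} 359 (2007), 3999--4029.

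\bibitem{Wi} W.~Winter, Strongly self-absorbing $C^*$-algebras are $\ZZ$-stable, \emph{J. Noncommut. Geom.} 5 (2011), 253--264.

\end{thebibliography}
}

\end{document}
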